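\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\m}{\mathbf m}
\newcommand{\kk}{\mathbf k}
\newcommand{\bR}{\mathbf R}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\tE}{\widetilde{\mathbf E}}
\newcommand{\tP}{\widetilde{\mathbf P}}
\newcommand{\tm}{\widetilde{\mathbf m}}
\newcommand{\fH}{\mathfrak H}
\newcommand{\cE}{\mathcal E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\title{A sharp universality criterion for the critical 2d stochastic heat flow}
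\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the diffusive scaling limit of a class of planar linear stochastic flows whose correlations may change sign and need not be integrable. The limit depends only on the growth rate $\cE_N$ of the second moment. It is the heat flow if $N\cE_N\to0$, the critical $2d$ stochastic heat flow if $N\cE_N$ has a finite positive limit, and zero if $N\cE_N\to\infty$. In the first two cases convergence holds in path space. This extends the universality theorem of Drillick, Hou and Parekh. Their conjecture on signed correlations follows when the conjectured envelope carries the natural factor $1/\log N$, and we show that it fails without that factor. The result also covers Gaussian noise with any covariance of order $|x|^{-2}$, and the exponent $2$ is optimal.
\end{abstract}

\maketitle
\tableofcontents

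\section{Introduction and main results}

\subsection{Background and motivation}

The critical $2d$ stochastic heat flow (SHF) was constructed in \cite{CSZ} as the scaling limit of directed polymers with independent weights, for inverse temperatures in a narrow window around a critical value. Tsai \cite{Tsa} characterized it by axioms involving the moments computed in \cite{GQT}, and deduced that the mollified stochastic heat equation has the same limit. This paper concerns the extent of its domain of attraction.

The closest earlier result is due to Drillick, Hou and Parekh \cite{DHP}. They study linear stochastic flows whose moments are Feynman--Kac functionals with a pair interaction $\zeta_N$. They prove convergence of finite-dimensional distributions to the SHF when $\zeta_N$ is nonnegative, of order $1/\log N$ and of bounded range. They conjecture that exponential decay can replace the conditions on sign and range. Surendranath \cite{Sur} proves convergence in path space for a continuous-time lattice polymer whose covariance is nonnegative and summable, with a logarithmic moment.

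Non-summable covariances, of order $|x|^{-2}(\log|x|)^a$, are studied in \cite{CCD,BC}. Berger and Cottini \cite{BC} locate the phase transition for these polymers. They leave the critical point open, and expect the SHF to appear in a suitable window \cite[Section 1.3.3]{BC}.

We treat these situations by one argument. It uses neither the sign nor the total mass of the interaction, but only that the interaction is weak on each separate length scale.

\subsection{The critical $2d$ stochastic heat flow}

Fix $\vartheta\in\R$ and put $\theta=\vartheta-\gamma$, where $\gamma$ is Euler's constant. The parameter $\vartheta$ is that of \cite{DHP}, and $\theta$ is that of \cite{Tsa}.

For $x\in(\R^2)^h$ and a pair $\alpha=\{i<j\}$, call $x_\alpha=x_i-x_j$ the \emph{gap}. In the coordinates $z=x_\alpha$ and $y=(\frac12(x_i+x_j),(x_k)_{k\notin\alpha})$ we have $dx=dz\,dy$ and $\frac12\Delta=\Delta_z+\mathcal L$, where $\mathcal L$ acts on $y$. Let $\mathsf R=(\lambda-\frac12\Delta)^{-1}$. Restricting the first variable of its kernel to $\{x_\alpha=0\}$ defines $\mathsf R_\alpha$. Restricting also the second variable to $\{x_{\alpha'}=0\}$ defines $\mathsf R_{\alpha\alpha'}$. For $\alpha\ne\alpha'$, the operator $\mathsf R_{\alpha\alpha'}$ is bounded on $L^2$ uniformly in $\lambda>0$; see \cite[Lemma 3.1]{DFT} and \cite[Section 2.1]{Tsa}.

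The delta-Bose semigroup $Q_h(t)$ is the strongly continuous semigroup on $L^2(\R^{2h})$ whose resolvent, for large $\lambda$, is
\begin{equation}\label{bose}
\mathsf R+\sum_{m\ge1}\ \sum_{\alpha_1\ne\alpha_2\ne\dots\ne\alpha_m}\mathsf R_{\alpha_1}^*\mathsf J_{\alpha_1}\mathsf R_{\alpha_1\alpha_2}\cdots\mathsf J_{\alpha_m}\mathsf R_{\alpha_m},\qquad \mathsf J_\alpha=\frac{4\pi}{\log(\lambda-\mathcal L)-\theta};
\end{equation}
see \cite{DR,GQT}. The SHF $Z^\vartheta=(Z^\vartheta_{s,t})_{s\le t}$ is a continuous process in the space $\mathcal M$ of locally finite measures on $\R^2\times\R^2$, with the vague topology. We write $Y(\varphi,\psi)=\iint\varphi(x)\psi(y)Y(dx,dy)$.

\begin{thm}[{\cite[Theorem 1.9]{Tsa}}]\label{tsai}
Let $Y_{s,t}$ be random elements of $\mathcal M$, indexed by $s<t$ in a dense subset of $\R$. Suppose the following.
\begin{enumerate}
\item $Y_{t_0,t_1},\dots,Y_{t_{k-1},t_k}$ are independent whenever $t_0<\dots<t_k$.
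\item For $s<t<u$ and a nonnegative mollifier $\omega_\e$, the measure $\iint Y_{s,t}(\cdot,dy)\,\omega_\e(y-y')\,Y_{t,u}(dy',\cdot)$ converges vaguely in probability to $Y_{s,u}$ as $\e\to0$.
\item $\E\prod_{j\le h}Y_{s,t}(\varphi_j,\psi_j)=\br{\bigotimes\varphi_j,Q_h(t-s)\bigotimes\psi_j}$ for $h\le4$.
\end{enumerate}
Then $Y$ has the finite-dimensional distributions of $Z^\vartheta$.
\end{thm}

For $\vartheta=-\infty$ we let $Q_h$ be the heat semigroup and $Z^{-\infty}$ the deterministic heat kernel.

\subsection{Results for general flows}

Let $\X$ be $\R^2$ or a square lattice, and let $dx$ be its Haar measure with unit density. Time runs over $\Z$ or $\R$.

\begin{defn}
A \emph{linear stochastic flow} is a measurable family of random nonnegative kernels $H_{s,t}(x,dy)$ on $\X$, $s\le t$, with $H_{s,s}=I$, $H_{s,t}H_{t,u}=H_{s,u}$ and $\E H_{s,t}(x,\X)=1$. Its increments over disjoint intervals are independent, and its law is invariant under shifts of time and space.
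\end{defn}

For a sequence $H^N$ of flows, let $\mu_N=\E H^N_{0,1}(0,\cdot)$ and let $v_N$ be its mean. A \emph{free walk} is a random walk with step law $\mu_N$. Define
\[
\fH^N_{s,t}(\varphi,\psi)=\frac1N\iint\varphi\Big(\frac{x-Nsv_N}{\sqrt N}\Big)\psi\Big(\frac{y-Ntv_N}{\sqrt N}\Big)H^N_{Ns,Nt}(x,dy)\,dx,
\qquad
\cE_N=\lim_{t\to\infty}\frac1t\log\E\big[H^N_{0,t}(0,\X)^2\big].
\]
As a continuous process, $\fH^N$ is interpolated linearly from times in $N^{-1}\Z$. We write $\br x=1+|x|$, and we add $v_N$ to a configuration coordinatewise.

\begin{ass}\label{A}
There are scales $1\ll r_N\ll\sqrt N$, nonnegative kernels $\m_h=\m_{N,h}$ on $\X^h$ for $h\le5$, and even functions $w_N\ge0$ on $\X$ with the following properties.
\begin{enumerate}
\item\label{A1} (Moments) $\m_1=\E H^N_{0,1}$, and $\m_2$ is translation invariant. For some $\e_N\to0$ and all $t\in\mathbb N$,
\[
e^{-\e_N}\m_h^t\le\E\big[(H^N_{0,t})^{\otimes h}\big]\le e^{\e_N}\m_h^t .
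\]
Also $\sup_{N,x}\int\br{y-x-v_N}^k\m_h(x,dy)<\infty$ for every $k$.
\item\label{A2} (One-point motion) The covariance of $\mu_N$ tends to the identity. Moreover $\|\mu_N^{*t}-\mu_N^{*t}(\cdot+z)\|_{TV}\to0$ whenever $t\gtrsim r_N^2$ and $z\in\X$ satisfies $|z|\ll\sqrt t$.
\item\label{A3} (Microscopic scale) Let $n/r_N^2\to T<\infty$. Consider the measure on paths $(\bR_0,\dots,\bR_n)$ with transition kernel $\m_h$ and an arbitrary starting point. Under it, the distribution of $(\bR_n-\bR_0-nv_N)/r_N$ converges weakly to the centered Gaussian law with covariance $TI$. The integral of $\max_{t\le n}|\bR_t-\bR_0-tv_N|^8$ is $O(r_N^8)$.
\item\label{A4} (Decorrelation) For a pair $\alpha$, let $\m_{h,\alpha}$ move that pair by $\m_2$ and the other particles freely. Let $\m_{h,\emptyset}$ move all particles freely. Then for each pair $\alpha$, and for $\alpha=\emptyset$,
\[
\int\br{y-x-v_N}^7\,|\m_h-\m_{h,\alpha}|(x,dy)\le\sum_{\alpha'\ne\alpha}w_N(x_{\alpha'}).
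\]
For every $\e>0$, uniformly in $\e r_N\le r\le\sqrt N$,
\[
\mathcal K_N(r):=\sum_{0\le t\le r^2}\sup_z\int w_N(z+y)\ind_{\{|z+y|\ge r\}}\,\mu_N^{*t}(dy)\longrightarrow0 .
\]
\end{enumerate}
\end{ass}

One may take $\m_h$ to be the exact moment kernels. In most examples $r_N$ can diverge arbitrarily slowly. The main hypothesis is Item \eqref{A4}. Its second part holds, for example, if $w_N(z)=o(\br z^{-2}+N^{-1})$ uniformly in $|z|\ge\sqrt{r_N}$.

\begin{thm}[Main result]\label{main}
Suppose that Assumption \ref{A} holds.
\begin{enumerate}
\item[(a)] If $N\cE_N\to e^{\vartheta-\gamma}$ with $\vartheta\in[-\infty,\infty)$, then $\fH^N\to Z^\vartheta$ in law in $C(\{0\le s\le t\le T\},\mathcal M)$ for every $T$. In continuous time, the finite-dimensional distributions also converge along arbitrary convergent sequences of real times.
\item[(b)] If $N\cE_N\to\infty$, then $\fH^N_{s,t}\to0$ in probability for all $s<t$.
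\end{enumerate}
In particular, $\fH^N$ converges to $Z^\vartheta$ if and only if $N\cE_N\to e^{\vartheta-\gamma}$.
\end{thm}

\subsection{Results for flows with a Markov representation}

We recall the setting of \cite[Assumptions 1.5 and 1.12]{DHP}, keeping the numbering of the items there. The space is $\Z^2$, or $\R^2$ with continuous time and continuous paths. Up to a uniform factor $e^{o(1)}$, the moments of order $h\le5$ are Feynman--Kac functionals of Markov processes $\bP_{N,h}$ with potentials $\eta_{N,h}$. For a fixed $A$, the following hold.
\begin{enumerate}
\item[(D2)] $\|\eta_{N,h}\|_\infty\le C/\log N$. Unless two different gaps are at most $A$, we have $\eta_{N,h}(x)=\sum_\alpha\zeta_N(x_\alpha)$.
\item[(D3)] $\bP_{N,1}$ is the free walk, $\bP_{N,2}$ is translation invariant, and groups of particles more than $A$ apart move independently.\footnote{In continuous time we use this condition as it is used in \cite[Section 4.3]{DHP}: the process can be coupled to the product process until the groups come within distance $A$. We read the moment representation as an identity of measures.}
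\item[(D4)] Let $\mathbf p_s$ be the transition density of the gap under $\bP_{N,2}$, and let $\mathscr S_N$ be $\sum_{s=1}^N\mathbf p_s$ or $\int_0^N\mathbf p_s\,ds$. Then $\mathscr S_N(x,y)\sim\nu_\infty(y)\log N$ with $\nu_\infty>0$, off the diagonal if $\X=\R^2$. A matching time-averaged local limit theorem holds at scale $\sqrt N$.
\item[(D5)] An invariance principle holds at scale $\sqrt N$.
\item[(D6)] For $t\ge1$ and every $S$, the densities are at most $C_St^{-h}\br{t^{-1/2}(y-x-tv_N)}^{-S}$. On $\R^2$ an analogous bound holds for $t<1$.
\end{enumerate}
Put $f_N=e^{\zeta_N}-1$ in discrete time and $f_N=\zeta_N$ in continuous time. The tuning of \cite{DHP} concerns the operator $\mathscr S_Nf_N$ with kernel $\mathscr S_N(x,y)f_N(y)$. It requires that
\begin{equation}\label{tuning}
\text{the eigenvalue of largest modulus of $\mathscr S_Nf_N$ equals }1+\frac{\vartheta+o(1)}{\log N}.
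\end{equation}
Theorems 1.9 and 1.15 of \cite{DHP} assume in addition that $\zeta_N\ge0$ is supported in a fixed ball. Call a function \emph{summable} if its suprema in absolute value over the unit squares have a finite sum.

\begin{thm}[Signed correlations of unbounded range]\label{dhp}
Assume \textup{(D2)--(D6)} and \eqref{tuning}. Suppose that $|\zeta_N|\le\bar\zeta/\log N$ for a fixed summable function $\bar\zeta$. Then Assumption \ref{A} holds and $N\cE_N\to e^{\vartheta-\gamma}$. Hence $\fH^N\to Z^\vartheta$ as in Theorem \ref{main}(a).
\end{thm}

This contains both theorems of \cite{DHP}. Conjecture 1.17 there proposes the hypothesis $|\zeta_N(x)|\le Ce^{-c|x|}$, alongside the bound $C/\log N$ from (D2). Theorem \ref{dhp} proves the conjecture for the envelope $Ce^{-c|x|}/\log N$, and much more slowly decaying ones. If the two bounds are imposed only separately, the conjecture is false.

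\begin{prop}\label{counter}
For each $\vartheta\in\R$ there are Gaussian polymers on $\Z^2$ that satisfy \textup{(D2)--(D6)}, \eqref{tuning} and $|\zeta_N(x)|\le Ce^{-|x|}$, and for which $\fH^N\to Z^{3\vartheta/2}$.
\end{prop}

\subsection{Gaussian noise with long-range correlations}

Let $\xi$ be a centered Gaussian noise, white in time, with bounded continuous spatial covariance $\Gamma\not\equiv0$. We consider two models. The first is the It\^o equation $\partial_tu=\frac12\Delta u+\beta u\xi$ on $\R^2$. The second is the lattice polymer
\[
H_{t,t+1}(x,\{y\})=e^{\beta\xi_{t,x}-\beta^2\Gamma(0)/2}\mu(y-x).
\]
Here $\mu$ is finitely supported, has identity covariance, and is aperiodic in the sense that $|\hat\mu|<1$ off the dual lattice. The simple random walk on one parity class is included: an affine change of space-time coordinates turns its step into the uniform law on $\{0,2\}^2\subset2\Z^2$. Write $\cE(\beta)$ for the growth rate of the second moment.

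\begin{thm}\label{gauss}
Suppose that one of the following holds.
\begin{enumerate}
\item[(i)] $\Gamma(x)=O(|x|^{-2})$.
\item[(ii)] $\Gamma\ge0$ and $\Gamma(x)\asymp|x|^{-2}L(|x|)$ at infinity, with $L$ slowly varying.
\item[(iii)] $\Gamma$ is summable and $\int\Gamma>0$.
\end{enumerate}
Then $\cE$ is continuous, $\cE(0)=0$, and $\cE(\beta)>0$ for $\beta>0$. For any $\beta_N\to0$, the conclusions of Theorem \ref{main} hold with $\cE_N=\cE(\beta_N)$. In particular, every $Z^\vartheta$ arises as a limit.

In contrast, take the equation on $\R^2$ with $\Gamma(x)=(1+|x|^2)^{-a/2}$ and $0<a<2$. If $N\cE(\beta_N)$ is bounded, then no limit point of $\fH^N$ is an SHF with finite parameter.
\end{thm}

Case (ii) confirms the expectation of \cite{BC}. Case (i) imposes no condition on the sign or the integral of $\Gamma$. It includes noises that are derivatives of a smooth field with finite-range correlations.

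\subsection{Proof ideas and open questions}

The proofs in \cite{CSZ,GQT,DHP,Sur} expand the moments in pair collisions, as does \cite{GH} for Schr\"odinger operators with short-range potentials. We do not expand the prelimit moments. Instead we construct an approximate ground state $\phi$ for two particles. It varies slowly below the macroscopic scale, because positive harmonic functions on the punctured plane are constant.

We then bound the higher moments by $\prod_\alpha\phi(x_\alpha)$ times a superharmonic function of the distances to the multiple collisions. These collisions have codimension four, which gives a fixed gain on every scale. The gain absorbs all errors. Finally we show that each limit satisfies the boundary condition of the delta-Bose gas.

Products of two-body ground states go back to Jastrow \cite{Jas}. The ground-state transform of the limiting two-body problem is studied in \cite{Chen}. The blow-up argument of Section \ref{sec2} is a standard device of elliptic regularity theory. Tightness uses Cairoli's iteration of Doob's inequality \cite{Cai}, and part (b) uses the coarse graining of \cite{CV}.

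Like \cite{DHP}, we assume five moments of the flow and all polynomial moments of the jumps. We therefore do not recover the walks with only $2+\delta$ moments allowed in \cite{Sur}. We do not know the minimal moment hypotheses.

\medskip\noindent\textbf{Outline.} Section \ref{sec2} treats two particles and Section \ref{sec3} the higher moments. Section \ref{sec4} proves Theorem \ref{main}. Section \ref{sec5} proves the other results.

\medskip\noindent\textbf{Notation.} Constants $c,C$ do not depend on $N$, and $N$ is always large. We often prove uniform statements by arguing along arbitrary sequences and passing to subsequences. Positions at time $t$ are measured relative to $tv_N$, so that free walks are centered. On a lattice this shifts the set of positions with time. It does not affect gaps, and all our estimates are uniform in the shift. We write $\bR_t^\alpha$ for the gap of the pair $\alpha$ in $\bR_t$, and
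\[
\ell(z)=(|z|\vee r_N)\wedge\sqrt N .
\]

\section{The two-point weight and the tilted pair}\label{sec2}

In this section and the next, Assumption \ref{A} holds and $N\cE_N\to e^\theta\in[0,\infty)$. Let $\kk$ be the kernel induced by $\m_2$ on the gap. The sequence $\sup_z\kk^t1(z)$ is submultiplicative. By Cauchy--Schwarz it is within a factor $e^{\pm\e_N}$ of $\E[H^N_{0,t}(0,\X)^2]$. So the limit defining $\cE_N$ exists, and $e^{\cE_N}$ is the spectral radius of $\kk$ on bounded functions.

\subsection{Comparison with free walks}

For a Markov chain with kernel $\mathbf p$ and a bounded stopping time $\tau$, Dynkin's formula reads
\begin{equation}\label{dynkin}
u(t,x)=\bE^x\Big[u(t-\tau,\bR_\tau)+\sum_{s<\tau}\big(u(t-s)-\mathbf pu(t-s-1)\big)(\bR_s)\Big].
\end{equation}
Call a sequence $r$ \emph{admissible} if $r_N\lesssim r\lesssim\sqrt N$. Suppose that one particle of the pair $\alpha$ is a free walk, independent of the other particle. The summands of $\mathcal K_N$ decrease in $t$. Conditioning on the other particle therefore gives, for fixed $\e,T$ and admissible $r$,
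\begin{equation}\label{kato}
\sum_{s\le Tr^2}\sup_x\bE^x\big[w_N(\bR_s^\alpha);\,|\bR_s^\alpha|\ge\e r\big]\longrightarrow0 .
\end{equation}
We use two consequences of Assumption \ref{A} repeatedly.
\begin{itemize}
\item The kernel $\m_2\wedge\m_{2,\emptyset}$ describes two free walks killed with probability at most $w_N(x_1-x_2)$ per step. By \eqref{kato}, the killing is negligible up to time $Tr^2$ while the gap exceeds $\e r$. We call this the \emph{lower comparison}.
\item Jumps have all moments. So jumps longer than $\sqrt r$ are negligible up to time $Tr^2$, even when weighted by a fixed power of their length.
\end{itemize}

\begin{lem}[Interior limits]\label{interior}
Let $r$ be admissible and $B\subset\R^{2h}$ an open ball. Suppose that all gaps are $\gtrsim r$ on $B_N=x^N+rB$. Let
\[
u_N(t+1)=e^{-a_N/r^2}\m_hu_N(t)+b_N/r^2,\qquad a_N\to a,\quad b_N\to b .
\]
Assume $|u_N(t,y)|\le C_T\br{y-x}^7$ for $x\in B_N$, all $y$, and $t\le Tr^2$. Then a subsequence of $u_N(r^2t,x^N+rx)$ converges locally uniformly on $(0,\infty)\times B$ to a solution of $\partial_tu=\frac12\Delta u-au+b$. If the initial data converge locally uniformly to a continuous function, the convergence extends to $t=0$.
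\end{lem}

\begin{proof}
Take balls $B'\Subset B''\Subset B$, a point $x\in B'_N$, and $n\le t\wedge\e r^2$. Apply \eqref{dynkin} to free walks, with $\tau$ the minimum of $n$ and the exit time from $B''_N$. By Item \eqref{A4} and \eqref{kato}, replacing $\m_h$ by the free kernel costs $o(1)$. Jumps that leave $B_N$ at time $\tau$ also cost $o(1)$. Since $\bP(\tau<n)=O(\e)$,
\[
u_N(t,x)=\bE^x\big[(u_N\ind_{B_N})(t-n,\bR_n)\big]+O(\e)+o(1).
\]
With $n=\lfloor\e r^2\rfloor$, Item \eqref{A2} gives asymptotic equicontinuity in $x$. The same formula then gives equicontinuity in $t$, and with $n=t$ it gives the claim at $t=0$. By Donsker's theorem, \eqref{dynkin} passes to the limit. So $u$ satisfies Dynkin's formula for Brownian motion and solves the equation.
\end{proof}

\subsection{The two-point weight}

Let $\phi_\infty(z)=K_0(e^{\theta/2}|z|)$, where $K_0$ is the modified Bessel function. If $\theta=-\infty$, let $\phi_\infty=1$.

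\begin{prop}\label{weight}
There are bounded functions $\phi=\phi_N>0$ on $\X$ with the following properties.
\begin{enumerate}
\item[(P1)] $\kk\phi/\phi=1+O(1/N)$ uniformly on $\X$.
\item[(P2)] For every $\kappa>0$, all $|z|\le\sqrt N$ and all $z'$, we have $\phi(z')\le C_\kappa\big(1\vee\frac{\ell(z)}{\ell(z')}\big)^\kappa\phi(z)$.
\item[(P3)] $\phi(z')/\phi(z)\to1$ whenever $|z|\le\sqrt N$, $|z-z'|\ll\sqrt N$ and $\ell(z)\asymp\ell(z')$.
\item[(P4)] $\phi(\sqrt Nz)\to\phi_\infty(z)$ locally uniformly on $\R^2\setminus\{0\}$.
\end{enumerate}
In particular, $\phi(z)\ge c$ for $|z|\le\sqrt N$.
\end{prop}

\begin{proof}
Let $\lambda_N>N\cE_N$ with $\lambda_N\to\lambda\in(0,\infty)$. The function $\Phi=N^{-1}\sum_{t\ge0}e^{-\lambda_Nt/N}\kk^t1$ is bounded, and
\begin{equation}\label{res}
\Phi=e^{-\lambda_N/N}\kk\Phi+1/N .
\end{equation}
We have $\kk^t1(z)\ge\frac12$ for $t\le c\ell(z)^2$. This follows from Item \eqref{A3} if $|z|\le r_N$, and from the lower comparison otherwise. Hence
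\begin{equation}\label{low}
\Phi(z)\ge c\,\ell(z)^2/N .
\end{equation}
Fix $\kappa\in(0,1)$ and let $\varrho(z,z')=\frac{\ell(z)}{\ell(z')}\vee\frac{\ell(z')}{\ell(z)}$. Call a sequence $z_N$ \emph{regular} if $\Phi(z')\le C\varrho(z_N,z')^\kappa\Phi(z_N)$ for all $z'$.

\smallskip\noindent\textbf{Step 1. Blow-up at a regular sequence.}
Let $z_N$ be regular, $r=\ell(z_N)$ and $u_N=\Phi/\Phi(z_N)$. Lemma \ref{interior} applies to \eqref{res} on balls that avoid the zero gap, with $a_N=\lambda_Nr^2/N$ and $b_N=r^2/(N\Phi(z_N))$. By \eqref{low}, $b_N$ is bounded.

Suppose that $r\ll\sqrt N$. A limit of $u_N(r\,\cdot)$ satisfies $u\ge0$ and $\Delta u=-b\le0$ on $\R^2\setminus\{0\}$. So $u$ is constant and $b=0$. If $r\asymp r_N$, the convergence extends to a neighborhood of the origin. Indeed, iterating \eqref{res} $n=\lfloor r_N^2\rfloor$ times gives $u_N=(1+o(1))\kk^nu_N+o(1)$. We apply Item \eqref{A3}, using that $u_N\le C\br{\,\cdot\,/r_N}^\kappa$ and that the Gaussian law has no atom. Evaluating at $z_N$ shows that the constant is $1$. Thus
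\begin{equation}\label{slow}
\Phi(z')/\Phi(z_N)\to1\qquad\text{whenever }\varrho(z_N,z')=O(1).
\end{equation}

Suppose instead that $r\asymp\sqrt N$, and rescale by $\sqrt N$. A limit satisfies $\Delta u=\lambda u-b$ off the origin, with $b=\lim1/\Phi(z_N)$, and $0\le u\le C(1\vee|z|^{-\kappa})$. The distribution $(\lambda-\Delta)u-b$ is supported at the origin, and $\kappa<1$ excludes derivatives of the Dirac mass. Hence
\begin{equation}\label{macro}
u(z)=b/\lambda+a'K_0(\sqrt\lambda\,|z|),\qquad a',b\ge0 .
\end{equation}
This limit is positive. If $z_N/\sqrt N$ is bounded, this is because $u$ takes the value $1$. Otherwise we blow up around $z_N$. This gives a bounded entire solution, which must equal $b/\lambda$, so $b=\lambda$.

\smallskip\noindent\textbf{Step 2. Every sequence with $|z_N|\le\sqrt N$ is regular.}
Choose $z_N^*$ to maximize $\Phi(z)\varrho(z_N,z)^{-\kappa}$ up to a factor $1-1/N$. By the multiplicative triangle inequality for $\varrho$, the sequence $z_N^*$ is regular. Suppose that $\varrho(z_N,z_N^*)\to\infty$.

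If $\ell(z_N^*)\ll\sqrt N$, move from $z_N^*$ to a point whose scale is closer to $\ell(z_N)$ by a factor $2$. By \eqref{slow}, the maximized quantity grows by a factor $2^\kappa+o(1)$. If $\ell(z_N^*)\asymp\sqrt N$, move to a point of norm about $\e\sqrt N$. The function \eqref{macro} is positive and radially nonincreasing, so the quantity grows by a factor at least $c\e^{-\kappa}$. Both cases contradict maximality.

So $\varrho(z_N,z_N^*)$ is bounded. Step 1 then gives $\Phi(z_N)\ge c\Phi(z_N^*)$, and $z_N$ is regular.

\smallskip\noindent\textbf{Step 3. Monotonicity in the scale.}
Let $I(r)$ be the average of
\[
\frac1N\sum_{t\ge0}e^{-\lambda_Nt/N}\,\E\big[H^N_{0,t}(x,\X)H^N_{0,t}(y,\X)\big]\asymp\Phi(x-y)
\]
over $x,y$ in a square of side $r$. On a lattice we take $r$ to be a multiple of the mesh. The quantity $I(r)$ is a positive combination of second moments of spatial averages. So Jensen's inequality and stationarity give $I(kr)\le I(r)$ for integers $k\ge1$.

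By Step 2, $I(r)\le C\Phi(z)$ if $|z|\le\sqrt N$ and $r\asymp\ell(z)$. Also by Step 2, $\Phi(z')\le CI(r')$ if $r'\asymp\ell(z')$. Hence $\Phi(z')\le C\Phi(z)$ whenever $|z|\le\sqrt N$ and $\ell(z)\le\ell(z')$. Together with Step 2, this proves (P2) for $\Phi$. Together with \eqref{low}, it gives $\Phi\ge c$ everywhere, so \eqref{res} gives (P1). Property (P3) follows from \eqref{slow} and \eqref{macro}.

\smallskip\noindent\textbf{Step 4. The choice of $\lambda_N$.}
Take $z_0\in\X$ with $|z_0|\le\sqrt N$ and $|z_0|\sim\sqrt N$. If $\theta$ is finite, let $\lambda_N=N\cE_N+1/N$. By \eqref{res},
\[
e^{-\lambda_N/N}\kk\Phi\le\Big(1-\frac1{N\sup\Phi}\Big)\Phi .
\]
Comparing with the spectral radius gives $\sup\Phi\ge N$. By (P2), $\Phi(z_0)\to\infty$, so $b=0$ in \eqref{macro}. Thus $\phi=K_0(e^{\theta/2})\Phi/\Phi(z_0)$ satisfies (P4).

If $\theta=-\infty$, choose $N'$ with $N'/N\to\infty$ so slowly that $N'\cE_N\to0$ and $(N'/N)\mathcal K_N(\sqrt N)\to0$. Assumption \ref{A} then holds with $N'$ in place of $N$. Construct $\Phi$ at that scale with $\lambda=1$, and put $\phi=\Phi/\Phi(z_0)$. Properties (P1)--(P3) for $N'$ imply those for $N$, and \eqref{slow} gives (P4).
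\end{proof}

\subsection{The tilted pair}

Define the Markov kernel
\[
\tm(x,dy)=\m_2(x,dy)\,\frac{\phi(y_1-y_2)}{\kk\phi(x_1-x_2)} .
\]
Let $\tP$ be the law of this chain and $X_t$ its gap. By (P1), on paths stopped at a time $\tau\le n$, the density of $\tP$ with respect to the path measure of $\m_2$ is
\begin{equation}\label{density}
e^{O(n/N)}\phi(X_\tau)/\phi(X_0).
\end{equation}
By (P2), the jumps from gaps of size at most $\sqrt N$ have bounded moments.

\begin{lem}\label{compare}
Let $r_N\lesssim r\ll\sqrt N$ and $r\lesssim|X_0|\le\sqrt N/2$. Stop the pair at time $Tr^2$, or earlier if $|X_t|<\e r$ or $|\bR_t-\bR_0|>Tr$. The total variation distance between the stopped laws of the tilted pair and of two free walks tends to zero.
\end{lem}

\begin{proof}
By (P3), the density \eqref{density} tends to $1$ uniformly on paths with no jump longer than $\sqrt r$. By the lower comparison, the two probability laws therefore dominate a common measure of mass $1-o(1)$.
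\end{proof}

\begin{lem}[Exit estimate]\label{exit}
There are $\delta,C>0$ with the following property. If $r_N\le r\le\delta\sqrt N$ and $|X_0|\le r$, then $\sigma_r=\min\{t:|X_t|>r\}$ satisfies
\[
\tE\,\sigma_r\le Cr^2,\qquad\tE\max_{t\le\sigma_r}|\bR_t-\bR_0|\le Cr .
\]
\end{lem}

\begin{proof}
Cut the path into blocks. A block that starts with gap $z$ lasts $\lfloor r_N^2\rfloor$ steps if $|z|\le r_N$. Otherwise it ends after $\lceil|z|^2\rceil$ steps, or earlier if the pair has moved by $|z|/4$. Its duration $\tau$ is at most $2\ell(z)^2$. Its expected maximal displacement is $O(\ell(z))$. In the first case this follows from Item \eqref{A3}, \eqref{density} and (P2). In the second it follows from the second moments of the jumps.

Along any sequence with $\ell(z)\ll\sqrt N$, the variable $X_\tau/\ell(z)$ is asymptotically distributed as its Brownian analogue. Here we use Item \eqref{A3} and (P3) in the first case, and Lemma \ref{compare} in the second. The function $|z|$ is strictly subharmonic. So there are $A,c,\delta>0$ such that
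\[
\tE\big[|X_\tau|\wedge A\ell(z)\big]\ge|z|+c\,\ell(z)\qquad\text{whenever }\ell(z)\le\delta\sqrt N .
\]
Let $\ell_1,\ell_2,\dots$ be the scales of the blocks up to the first one that ends with $|X|>r$. The function $|X|\wedge Ar$ is bounded, and it grows in mean by at least $c\ell_k$ over block $k$. Hence $\tE\sum_k\ell_k\le Ar/c$. Since $\ell_k\le r$, both estimates follow by summing over the blocks.
\end{proof}

\begin{lem}\label{donsker}
If $r_N\ll r\ll\sqrt N$ and $|X_0|\le\sqrt N/2$, then under $\tP$ the process $(\bR_{r^2t}-\bR_0)/r$ converges in law to Brownian motion in $\R^4$.
\end{lem}

\begin{proof}
Run the chain until $\sigma_{\e r}$. By Lemma \ref{exit}, this takes expected time $O(\e^2r^2)$ and moves the pair by $O(\e r)$ in expectation. From then on, Lemma \ref{compare} couples the pair to free walks until the gap drops below $\e'r$. Planar Brownian motion does not hit points. So let $N\to\infty$, then $\e'\to0$, and then $\e\to0$.
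\end{proof}

\section{Limit of the higher moments}\label{sec3}

Fix $2\le h\le5$. Let $\tm_\alpha$ and $\tP_\alpha$ describe the chain in which the pair $\alpha$ is tilted and the other particles are free. For $v=u/\phi(x_\alpha)$ we have
\begin{equation}\label{transform}
\frac{\m_hu}{\phi(x_\alpha)}=\frac{\kk\phi}{\phi}(x_\alpha)\,\tm_\alpha v+\frac{(\m_h-\m_{h,\alpha})u}{\phi(x_\alpha)} .
\end{equation}
For $\alpha=\emptyset$ we use free walks, and replace $\phi$ and $\kk\phi$ by $1$. Every pair $\alpha'\ne\alpha$ contains a particle that is free under $\tP_\alpha$, so \eqref{kato} applies to it.

\subsection{Upper bounds}

For distinct pairs, let $\rho_{\alpha\alpha'}(x)\asymp|x_\alpha|+|x_{\alpha'}|$ be the distance from $x$ to the subspace $\{x_\alpha=x_{\alpha'}=0\}$. This subspace has codimension four. Let $D(x)=\ell(\min\rho_{\alpha\alpha'}(x))$, with $D=\sqrt N$ if $h=2$. Let $\bar\phi=\phi$ on $\{|z|\le\sqrt N\}$, and let $\bar\phi$ equal the value of $\phi_\infty$ on the unit circle elsewhere. Define
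\[
G=1+\sum_{\alpha\ne\alpha'}\Big(\frac{\sqrt N}{\rho_{\alpha\alpha'}\vee r_N}\Big)^{1/2},\qquad
F(x)=\br{x/\sqrt N}^{-6}\,G(x)\prod_\alpha\bar\phi(x_\alpha).
\]
Then $G\asymp(\sqrt N/D)^{1/2}$. Property (P2) with $\kappa=1/100$ gives
\begin{equation}\label{temper}
F(x)\ge c\br{x/\sqrt N}^{-6},\qquad F(y)\le C\br{(y-x)/r_N}^7F(x).
\end{equation}
By (P2) and H\"older's inequality, $\br x^6F(\sqrt Nx)$ is bounded in $L^4$ of unit balls, uniformly in $N$ and in the ball. On a lattice, integrals are Riemann sums.

\begin{prop}\label{apriori}
There are $\lambda_0,C$ such that $\m_h^tF\le Ce^{\lambda_0t/N}F$ for all $t\in\mathbb N$.
\end{prop}

\begin{proof}
By (P1) there is $\lambda_1\ge0$ with $\kk\phi/\phi\le e^{\lambda_1/N}$. Let $\lambda\ge\lambda_1$ and $u(t)=e^{-\lambda t/N}\m_h^tF$. Fix a horizon $t_*$ and put $M=\sup_{t\le t_*}\sup_xu(t,x)/F(x)$. This is finite by \eqref{temper}. It suffices to prove that, for a suitable $\lambda$,
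\begin{equation}\label{contract}
u(t,x)\le\big((1-c)M+C\big)F(x)\qquad\text{for all $x$ and all $t\le t_*$},
\end{equation}
with constants independent of $t_*$.

\smallskip\noindent\textbf{Step 1. One step at scale $D$.}
Suppose $D=D(x)\ge2r_N$. Let $\alpha$ be the pair with the smallest gap if that gap is at most $\sqrt N/2$, and let $\alpha=\emptyset$ otherwise. Let $B$ be the ball of radius $c_1D$ around $x$, and $2B$ its double. For small $c_1$, the following hold on $2B$:
\begin{itemize}
\item all gaps other than that of $\alpha$ are at least $cD$;
\item the gap of $\alpha$, if there is one, is at most $\sqrt N$;
\item the function $F^\alpha(y)=F(y)/\phi(y_\alpha)$ is at most $C_0F^\alpha(x)$.
\end{itemize}
Let $\tau$ be the minimum of $\lceil D^2\rceil$ and the exit time from $B$. Apply \eqref{dynkin} under $\tP_\alpha$ up to time $\tau\wedge t$, to the function $e^{(\lambda-\lambda_1)t/N}u(t)/\phi(x_\alpha)$, and use \eqref{transform}.

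By Item \eqref{A4}, \eqref{temper} and \eqref{kato}, the last term of \eqref{transform} contributes $o(1)MF^\alpha(x)$ to the bound on $u(t,x)/\phi(x_\alpha)$. Jumps that leave $2B$ contribute the same. The event $\{t<\tau\}$ contributes at most $C_0F^\alpha(x)$, since $u(0)=F$. Therefore
\[
\frac{u(t,x)}{F(x)}\le\big(\Theta(x)+o(1)\big)M+C_0,\qquad
\Theta(x)=\tE_\alpha^x\Big[e^{-(\lambda-\lambda_1)\tau/N}\frac{F^\alpha(\bR_\tau)}{F^\alpha(x)};\ \bR_\tau\in2B\Big],
\]
uniformly in $x$ and $t$.

\smallskip\noindent\textbf{Step 2. Intermediate scales.}
Consider a sequence with $r_N\ll D\ll\sqrt N$. By (P3), $F^\alpha(y)/F^\alpha(x)=(1+o(1))G(y)/G(x)$ on $2B$. In $\R^4$ we have $\Delta\rho^{-1/2}=-\frac34\rho^{-5/2}$. So every term of $G$ is superharmonic on $B$, and the largest one gives $-\Delta G\ge cG(x)/D^2$ there.

Brownian motion stopped according to $\tau$ runs for expected time at least $cD^2$. By Lemma \ref{donsker}, $\limsup\Theta(x)\le1-c_0$ for an absolute constant $c_0>0$. Hence there are $A\ge2$ and $\delta>0$ such that $\Theta(x)\le1-c_0/2$ whenever $Ar_N\le D\le\delta\sqrt N$. These constants do not depend on $\lambda$.

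\smallskip\noindent\textbf{Step 3. Macroscopic scales.}
Suppose $D>\delta\sqrt N$. In time $o(N)$ the chain moves by $o(\sqrt N)$ in probability. This follows from Lemma \ref{donsker} at an intermediate scale, or from Doob's inequality if $\alpha=\emptyset$. So there is $\eta>0$ with $\tP_\alpha^x(\tau\le\eta N)\le1/(4C_0)$ for all such $x$. Choose $\lambda$ with $C_0e^{-(\lambda-\lambda_1)\eta}\le\frac14$. Then $\Theta(x)\le\frac12$.

\smallskip\noindent\textbf{Step 4. Microscopic scales.}
Suppose $D<Ar_N$, and let $n=\lfloor Tr_N^2\rfloor$. By Item \eqref{A3} and \eqref{temper}, $u(t,x)\le C_TF(x)$ for $t\le n$. Over displacements of order $r_N$, all factors of $F$ other than $G$ change by a factor $1+o(1)$. Also $G(x)\ge(\sqrt N/(Ar_N))^{1/2}$. The Gaussian limit in Item \eqref{A3} thus gives
\[
\m_h^nF(x)\le\big(CA^{1/2}T^{-1/4}+o(1)\big)F(x)\le\tfrac12F(x)
\]
for large $T$. So $u(t,x)\le\frac12MF(x)$ for $t\ge n$. This completes the proof of \eqref{contract}.
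\end{proof}

\subsection{Exact limits}

Let $\Omega\subset\R^{2h}$ be the set where all gaps are nonzero.

\begin{thm}\label{limit}
Let $0\le g_N\le CF$. Suppose that $g_N(\sqrt N\,\cdot)$ converges locally uniformly on $\Omega$ to a continuous function $g$. If $n/N\to t$, then $(\m_h^ng_N)(\sqrt N\,\cdot)\to Q_h(t)g$ locally uniformly on $\Omega$.
\end{thm}

\begin{proof}
Put $u_N(t)=\m_h^tg_N$. By Proposition \ref{apriori} and Lemma \ref{interior}, a subsequence of $u_N(Nt,\sqrt Nx)$ converges locally uniformly on $[0,\infty)\times\Omega$. The limit $u$ solves the heat equation in $\Omega$ with $u(0)=g$. It is bounded by $Ce^{\lambda_0t}F_\infty$, where $F_\infty$ is the limit of $F(\sqrt N\,\cdot)$.

For $\lambda\ge\lambda_0+1$, let $\hat u=\int_0^\infty e^{-\lambda t}u(t)\,dt$. Then $\hat u\le CF_\infty$, and $(\lambda-\frac12\Delta)\hat u=g$ in $\Omega$. We show that for large $\lambda$, $\hat u$ is the operator \eqref{bose} applied to $g$. Uniqueness of Laplace transforms then gives $u(t)=Q_h(t)g$.

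Fix a pair $\alpha$, with its coordinates $(z,y)$. Let $\chi(y)$ be a smooth compactly supported function such that no other gap vanishes on $\{0\}\times\operatorname{supp}\chi$. Write $\hat u_\chi(z)=\int\hat u(z,y)\chi(y)\,dy$. Near $z=0$, both $\hat u_\chi$ and
\[
\Delta_z\hat u_\chi=\lambda\hat u_\chi-\hat u_{\mathcal L\chi}-g_\chi
\]
are $O(\phi_\infty)$. Subtract a $W^{2,p}$ solution of this Poisson equation, with $p>2$. What remains is harmonic on a punctured disc and grows at most logarithmically. For finite $\theta$ we obtain
\begin{equation}\label{expand}
\hat u_\chi(z)=a_\chi\phi_\infty(z)+b_\chi+O(|z|).
\end{equation}
If $\theta=-\infty$, there is no logarithmic term. We then set $a_\chi=0$ and use only Step 2 below.

\smallskip\noindent\textbf{Step 1. The boundary condition $b_\chi=0$.}
Let $v(t,x)=e^{-\lambda t/N}u_N(t,x)/\phi(x_\alpha)$ for $t\ge0$, and $v(t)=0$ for $t<0$. Define
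\[
V_N(z)=N^{-h}\sum_{t}\int_{\{x_\alpha=z\}}v(t,x)\,\chi(y/\sqrt N)\,dy .
\]
Then $V_N(\sqrt Nz)\to V(z):=\hat u_\chi(z)/\phi_\infty(z)$, locally uniformly for small $z\ne0$.

Fix a small $c_2>0$ and let $r\ll c_2$. Start $\tP_\alpha$ from a point with $|x_\alpha|\le r\sqrt N$ and $y/\sqrt N\in\operatorname{supp}\chi$. Let $\tau$ be the minimum of $\sigma=\sigma_{r\sqrt N}$, of $N$, and of the first time the configuration has moved by $c_2\sqrt N$. Before $\tau$, the other gaps are of order $\sqrt N$, and $v(t)\le Ce^{-t/N}$. By \eqref{transform}, (P1) and Item \eqref{A4}, in this region
\[
|v(t)-\tm_\alpha v(t-1)|\le C\ind_{\{t=0\}}+Ce^{-t/N}\ind_{\{t\ge0\}}\Big(\frac1N+\sum_{\alpha'\ne\alpha}w_N(x_{\alpha'})\Big).
\]
Insert this into \eqref{dynkin}, sum over $t$ and integrate against $\chi$. The errors total $O(\tE\tau/N)+o(1)=O(r^2)+o(1)$, by Lemma \ref{exit} and \eqref{kato}. Jumps longer than $N^{1/4}$ contribute $o(1)$. By Lemma \ref{exit}, the event $\{\tau\ne\sigma\}$ has probability $O(r)$.

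The joint law of $\tau$ and $\bR_\tau-\bR_0$ depends only on the initial gap. We may therefore shift the summation variables $(t,y)$ by these increments. This replaces $\chi$ by a translate, at a cost $O(\tE|\bR_\tau-\bR_0|/\sqrt N)=O(r)$. Thus $V_N(z)$ is within $O(r)+o(1)$ of an average of values $V_N(z')$ with $r\sqrt N<|z'|\le r\sqrt N+2N^{1/4}$. In the limit,
\[
\min_{|z'|=r}V(z')-Cr\le V(z)\le\max_{|z'|=r}V(z')+Cr\qquad(0<|z|<r).
\]
By \eqref{expand}, $V=a_\chi+b_\chi/\phi_\infty+O(|z|)$. Letting $z\to0$ gives $|b_\chi|\le CrK_0(e^{\theta/2}r)$. Letting $r\to0$ gives $b_\chi=0$.

\smallskip\noindent\textbf{Step 2. The charges on the diagonals.}
The distribution $\Xi=(\lambda-\frac12\Delta)\hat u-g$ is supported on the complement of $\Omega$. Cut a test function off within distance $\e$ of the multiple collisions. Since $F_\infty\in L^4_{\mathrm{loc}}$, this changes the value of $\Xi$ by $O(\e^{-2}\cdot\e^3)$.

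Next take a test function that vanishes on $\{z=0\}$ and is supported away from the other diagonals. A cutoff at $|z|\asymp\e$ shows that $\Xi$ of it is $O(\e^{-1}\cdot\e^2\log\frac1\e)$, hence zero. So near the diagonal, $\Xi$ depends only on the restriction $\chi$ of the test function to $\{z=0\}$. By \eqref{expand}, its value is $2\pi a_\chi$.

The bound $\hat u\le CF_\infty$ shows that $2\pi a_\chi=\br{q_\alpha,\chi}$ for a function $q_\alpha$ with
\[
|q_\alpha(y)|\le C\lim_{z\to0}F_\infty(z,y)/\phi_\infty(z).
\]
The right side is in $L^2$. Since also $\hat u,g\in L^2$, we conclude that
\begin{equation}\label{charges}
\hat u=\mathsf Rg+\sum_\alpha\mathsf R_\alpha^*q_\alpha .
\end{equation}
If $\theta=-\infty$, then $q_\alpha=0$ and the proof is complete.

\smallskip\noindent\textbf{Step 3. The equation for the charges.}
The kernel of $(\mu-\Delta_z)^{-1}$ is $\frac1{2\pi}K_0(\sqrt\mu|z|)$. Also $K_0(\sqrt\mu|z|)-\phi_\infty(z)\to-\frac12(\log\mu-\theta)$ as $z\to0$, with the difference bounded by $\frac12|\log\mu-\theta|$. Functional calculus with $\mu=\lambda-\mathcal L$ gives
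\[
(\mathsf R_\alpha^*q_\alpha)_\chi(z)=\frac{\br{q_\alpha,\chi}}{2\pi}\phi_\infty(z)-\br{q_\alpha,\mathsf J_\alpha^{-1}\chi}+o(1).
\]
The other terms of \eqref{charges}, tested against $\chi$, are continuous at $z=0$. Hence $b_\chi=0$ means
\[
\br{q_\alpha,\mathsf J_\alpha^{-1}\chi}=\Big\langle\mathsf R_\alpha g+\sum_{\alpha'\ne\alpha}\mathsf R_{\alpha\alpha'}q_{\alpha'},\chi\Big\rangle .
\]
The functions $\chi$ avoid finitely many subspaces of codimension two, so they are dense in $H^1$. Since $\mathsf J_\alpha^{-1}\colon H^1\to L^2$ is bounded, it follows that
\[
q_\alpha=\mathsf J_\alpha\Big(\mathsf R_\alpha g+\sum_{\alpha'\ne\alpha}\mathsf R_{\alpha\alpha'}q_{\alpha'}\Big).
\]
We have $\|\mathsf J_\alpha\|=4\pi/(\log\lambda-\theta)$, and the $\mathsf R_{\alpha\alpha'}$ are uniformly bounded. For large $\lambda$ this system therefore has a unique solution in $L^2$, given by its Neumann series. Substituting into \eqref{charges} gives \eqref{bose}.
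\end{proof}

\section{Proof of the main result}\label{sec4}

\subsection{Finite-dimensional distributions}

Assume the hypothesis of Theorem \ref{main}(a). Round all times to $N^{-1}\Z$, and take nonnegative test functions in $C_c^\infty$. Theorem \ref{limit}, Proposition \ref{apriori} and the $L^4$ bound on $F$ give
\begin{equation}\label{moments}
\E\prod_{j\le h}\fH^N_{s,t}(\varphi_j,\psi_j)\longrightarrow\Big\langle\bigotimes\varphi_j,\,Q_h(t-s)\bigotimes\psi_j\Big\rangle,\qquad h\le5 .
\end{equation}
For $h=1$ this is the central limit theorem. If $\vartheta=-\infty$, the variance tends to zero and the limit is $Z^{-\infty}$.

Otherwise, let $Y$ be a limit point along the rational times. It has independent increments. The fifth moment gives uniform integrability, so $Y$ satisfies condition (3) of Theorem \ref{tsai}.

For condition (2), let $\mathsf O$ be convolution with $\omega_\e$. The second moment of $(\fH^N_{s,t}\mathsf O\fH^N_{t,u}-\fH^N_{s,u})(\varphi,\psi)$ is a signed sum of four terms. Up to a factor $e^{o(1)}$, each is a rescaling of
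\[
\big\langle\varphi^{\otimes2},\,\m_2^n(\mathsf O_1\otimes\mathsf O_2)\m_2^{n'}\psi^{\otimes2}\big\rangle,\qquad\mathsf O_i\in\{\mathsf O,I\}.
\]
By Theorem \ref{limit} and Proposition \ref{apriori}, the function $(\mathsf O_1\otimes\mathsf O_2)\m_2^{n'}\psi^{\otimes2}$ again satisfies the hypotheses of Theorem \ref{limit}. So the second moment converges to
\[
\big\langle\varphi^{\otimes2},\,Q_2(t-s)(\mathsf O-I)^{\otimes2}Q_2(u-t)\psi^{\otimes2}\big\rangle,
\]
which tends to zero with $\e$. First moments control large values of the middle variable. They also control the approximation of general test functions by sums of products. Fatou's lemma now gives condition (2). By Theorem \ref{tsai}, the finite-dimensional distributions at rational times converge to those of $Z^\vartheta$.

\subsection{Tightness}

We work on the grid $N^{-1}\Z$. In continuous time we may add finitely many prescribed times to it, which yields the last assertion of Theorem \ref{main}(a). Let $\mathcal F_t$ and $\mathcal G_s$ be generated by the increments before $t$ and after $s$, respectively. Let $P^N_t$ be the rescaled mean semigroup.

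Fix $\varphi,\psi\in C_c^\infty$ and rationals $a<b$. For $s,t\in[a,b]$ put
\[
M_{s,t}=\E\big[\E[\fH^N_{a,b}(\varphi,\psi)\mid\mathcal F_t]\bigm|\mathcal G_s\big].
\]
The two conditional expectations commute. For $s\le t$ we have $M_{s,t}=\fH^N_{s,t}(\varphi P^N_{s-a},P^N_{b-t}\psi)$.

Let $\varpi(x)=\br x^{-6}$. Over bounded times, $P_t^N\varpi\asymp\varpi$ and $|P^N_t\psi-\psi|\le C\sqrt t\,\varpi$, and likewise for the left action. Apply Doob's inequality in each variable, with $\varphi=\psi=\varpi$, and use Proposition \ref{apriori}. This shows that
\[
\Upsilon_N=\max_{s\le t}\fH^N_{s,t}(\varpi,\varpi),
\]
with the maximum taken over a bounded time interval, is bounded in $L^2$.

For $t'<t''$, two applications of Doob's inequality also give
\[
\E\max_s\max_{t'\le t\le t''}|M_{s,t}-M_{s,t'}|^4\le C\,\E|M_{a,t''}-M_{a,t'}|^4 .
\]
Take $t',t''$ rational. By the previous subsection and the fifth moment bound, the right side converges to the same expression for the martingale $t\mapsto Z^\vartheta_{a,t}(\varphi,e^{(b-t)\Delta/2}\psi)$.

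This martingale is continuous, because $Z^\vartheta$ is vaguely continuous and the bound on $\Upsilon_N$ controls the tails. For a continuous $L^4$ martingale, the expected sum of fourth powers of the increments vanishes with the mesh of the partition. Indeed, the sum is at most the largest squared increment times the sum of the squared increments. So $M_{s,t}$ is asymptotically equicontinuous in $t$, uniformly in $s$, in probability. The same argument applies with $s$ and $t$ exchanged.

Finally, if $s\le t$ and $s-a,\,b-t\le\eta$, then $|\fH^N_{s,t}(\varphi,\psi)-M_{s,t}|\le C\sqrt\eta\,\Upsilon_N$. Cover the triangle of times by finitely many overlapping cells of this form, and then let $\eta\to0$. This proves that $\fH^N(\varphi,\psi)$ is asymptotically equicontinuous. Together with the bound on $\Upsilon_N$, it gives tightness and proves part (a).

\subsection{The supercritical regime}

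We use \cite[Theorem 1.1]{BCT} in the following form. For fixed $\vartheta$, uniformly over probability densities $\varphi$ supported in the ball of radius $\sqrt T$,
\begin{equation}\label{bct}
\E\big[Z^\vartheta_{0,T}(\varphi,1)^{1/2}\big]\le Ce^{-cT}.
\end{equation}

Suppose that $N\cE_N\to\infty$, and let $N'=\lfloor1/\cE_N\rfloor$. By Item \eqref{A3}, $r_N^2\cE_N\to0$. So Assumption \ref{A} holds with $N'$ in place of $N$, and this is the only form in which we use it. By part (a), the field at scale $N'$ converges to $Z^\gamma$.

Tile space by squares $\square_j$ of side $\sqrt{N'}$. For an integer $T$, let
\[
\varsigma=\sup_\nu\sum_j\E\big[\nu H^N_{0,TN'}(\square_j)^{1/2}\big].
\]
The supremum is over probability measures $\nu$ on one such square, and over translates of the tiling. Subadditivity of the square root, independence and Jensen's inequality give
\[
\E\big[\nu H^N_{0,t}(\X)^{1/2}\big]\le\varsigma^{\lfloor t/(TN')\rfloor}.
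\]

By Jensen's inequality and the tenth moment of the walk, the squares at distance more than $T\sqrt{N'}$ contribute $O(T^{-1/2})$ to $\varsigma$. Each of the other $O(T^2)$ squares contributes at most $\E[\nu H^N_{0,TN'}(\X)^{1/2}]$.

In this last expectation, Jensen's inequality lets us replace $H^N_{0,N'}$ by its mean. By Item \eqref{A2} and the central limit theorem, $\nu*\mu_N^{*N'}$ is bounded by a multiple of a fixed Gaussian density $\varphi$ at scale $\sqrt{N'}$, plus a measure of mass $o(1)$. The upper limit of the expectation is therefore at most $C\E[Z^\gamma_{0,T-1}(\varphi,1)^{1/2}]$. By \eqref{bct} and the Gaussian tail of $\varphi$, this is at most $Ce^{-cT}$.

Thus $\varsigma\le\frac12$ for a suitable $T$. The support of a rescaled test function meets $O(N/N')$ squares, each of weight $O(N'/N)$. Hence, for nonnegative test functions,
\[
\E\big[\fH^N_{s,t}(\varphi,\psi)^{1/2}\big]\le C(N/N')^{1/2}\,2^{-(t-s)N/(TN')}\longrightarrow0 .
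\]
This proves part (b).

The variance of $Z^\vartheta$ increases strictly with $\vartheta$, so all the limits in (a) and (b) are different. Applying (a) and (b) along subsequences gives the final assertion of Theorem \ref{main}. \qed

\section{Models satisfying the hypotheses}\label{sec5}

For a bounded function $f$, put $f^\sharp(z)=\sup_y|f(z+y)|\br y^{-3}$. If $f$ is summable, then so is $f^\sharp$.

\subsection{Flows with a Markov representation}

We prove Theorem \ref{dhp}. Let $\m_h$ be the time-one Feynman--Kac kernel. Enlarge $\bar\zeta$ so that it is even, positive, and large on the ball of radius $A$. Then (D2) gives
\[
|\eta_{N,h}(x)-\zeta_N(x_\alpha)|\le\frac1{\log N}\sum_{\alpha'\ne\alpha}\bar\zeta(x_{\alpha'}),
\]
also for $\alpha=\emptyset$ with the term $\zeta_N(x_\alpha)$ omitted.

\smallskip\noindent\textbf{Verification of Items \eqref{A1} and \eqref{A4}.}
Item \eqref{A1} follows from (D6). In continuous time, $\sup_{t\le1}|\bR_t-\bR_0|$ also has bounded moments. To see this, stop the process when it has moved a given distance, and apply (D6) over the remaining time up to time $2$.

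Now couple $\bP_{N,h}$ to the product process by (D3). This gives the first part of Item \eqref{A4} with
\[
w_N(z)=C\big(\br z^{-3}+\bar\zeta^\sharp(z)/\log N\big).
\]
By (D6), $\mathcal K_N(r)\le C/r+o_r(1)\log r/\log N$, where $o_r(1)\to0$ as $r\to\infty$. So Item \eqref{A4} holds for any $r_N\to\infty$.

\smallskip\noindent\textbf{Verification of Item \eqref{A3}.}
We show that it holds for any diverging $r_N=N^{o(1)}$. Let $n=O(r_N^2)$. By (D6), the expected sum up to time $n$ of a summable function of a gap is $O(\log n)$, uniformly in the starting point. Kac's moment formula then bounds the $k$th moment of such a sum by $k!(C\log n)^k$. In particular, the Feynman--Kac weight up to time $n$ tends to $1$ in every $L^p$.

By the coupling, the conditional mean and covariance of a unit step differ from the free ones by $O(\sum_\alpha\br{x_\alpha}^{-3})$. Their accumulated deviations are thus $O(\log n)$ in every $L^p$. The covariance of $\mu_N$ tends to the identity, by (D5) and the moment bounds. The martingale central limit theorem and Burkholder's inequality give Item \eqref{A3}.

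\smallskip\noindent\textbf{Verification of Item \eqref{A2}.}
On $\R^2$ the free process is a continuous L\'evy process, hence Gaussian, and we take $r_N=\log N$. On $\Z^2$, choose $\e_0$ such that $|\hat\mu_N(k)|\le1-|k|^2/4$ for $|k|\le\e_0$. Put
\[
\delta_N=1-\sup\big\{|\hat\mu_N(k)|:k\in[-\pi,\pi]^2,\ |k|\ge\e_0\big\}.
\]
We claim that $\delta_N\ge N^{-o(1)}$. Granting this, take $r_N=\delta_N^{-1}\log N$. For $t\gtrsim r_N^2$ and $|z|\ll\sqrt t$, Plancherel's identity gives
\[
\|\mu_N^{*t}-\mu_N^{*t}(\cdot+z)\|_2^2\le C|z|^2t^{-2}+4e^{-2\delta_Nt}=o(1/t).
\]
Cauchy--Schwarz on a ball of radius of order $\sqrt t$, together with Chebyshev's inequality outside it, then gives Item \eqref{A2}.

To prove the claim, suppose that $|\hat\mu_N(k)|\ge1-N^{-b}$ along a subsequence, with $b\in(0,1)$ and $|k|\ge\e_0$. Consider one time step. In continuous time we allow any length in $[1,2]$. For a suitable unit complex number $\omega$, the function $g(y)=|e^{ik\cdot(y-x)}-\omega|$ satisfies $\E H^N(x,g)\le CN^{-b/2}$. Third moments of $H^N(x,\X)$ are bounded. By H\"older's inequality and interpolation,
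\[
\E\big[H^N(x,g)H^N(x',\X)\big]\le C\|H^N(x,g)\|_{3/2}\le CN^{-b/4}.
\]
So under $\bP_{N,2}$, the phase $e^{ik\cdot X_t}$ of the gap changes by $O(N^{-b/4})$ per step in expectation. Choose a unit lattice vector $y$ with $|e^{ik\cdot y}-1|\ge c$, and let $n=\lfloor N^{b/16}\rfloor$. Starting from gap $0$, the expected time spent at $y$ up to time $n$ is $O(1)$. By (D6), $|X_n|\ge n^{1/4}$ with probability $1-o(1)$.

Outside the ball of radius $A$, the gap is a symmetric free walk. Measure lengths in the norm that makes its covariance isotropic. By Taylor expansion, $\log(1\vee|z|)+(1\vee|z|)^{-1/2}$ is subharmonic for this walk outside a fixed ball $B$. We take $B$ to contain $y$ and the ball of radius $A$. Optional stopping shows that from $|z|\ge n^{1/4}$ the gap avoids $B$ up to time $N$ with probability at least $c>0$. Applying (D4) at the entrance point into $B$ gives
\[
\mathscr S_N(0,y)\le(1-c+o(1))\,\nu_\infty(y)\log N .
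\]
This contradicts (D4) and proves the claim.

\smallskip\noindent\textbf{Verification of the critical tuning.}
Let $\mathscr G_\lambda$ be $\sum_{s\ge1}e^{-\lambda s/N}\mathbf p_s$ or $\int_0^\infty e^{-\lambda s/N}\mathbf p_s\,ds$. We regard $\mathscr S_Nf_N$ and $\mathscr G_\lambda f_N$ as Hilbert--Schmidt operators on $L^2(\bar\zeta\,dx)$. By (D6) they map this space boundedly into $L^\infty$. Their nonzero eigenvalues are the same as on $L^2(\X)$.

\begin{lem}\label{bs}
If $1$ is an eigenvalue of $\mathscr G_\lambda f_N$, then $N\cE_N\ge\lambda$. If the spectral radius of $\mathscr G_\lambda f_N$ is less than $1$, then $N\cE_N<\lambda$.
\end{lem}

\begin{proof}
For $\sigma\in[0,1]$, let $\kk_\sigma$ be the time-one Feynman--Kac kernel of the gap with $f_N$ replaced by $\sigma f_N$. In discrete time we write it as $\mathbf p_1(1+\sigma f_N)$, which has the same growth rate. This growth rate $\cE^\sigma$ is continuous in $\sigma$, with $\cE^0=0$ and $\cE^1=\cE_N$.

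If $g=\mathscr G_\lambda(f_Ng)$, then $g$ is bounded, and Duhamel's formula gives $\kk_1g=e^{\lambda/N}g$. This proves the first statement.

For the second, fix $N$. Whenever $N\cE^\sigma<\lambda$, let $\Phi_\sigma$ be the resolvent of the Feynman--Kac semigroup at $\lambda/N$, applied to $1$. It solves $\Phi_\sigma=\text{const}+\sigma\mathscr G_\lambda(f_N\Phi_\sigma)$. So it is bounded by a constant $M$ that does not depend on $\sigma$. Then
\[
e^{-\lambda/N}\kk_\sigma\Phi_\sigma\le\Phi_\sigma-c\le(1-c/M)\Phi_\sigma,
\]
and so $\cE^\sigma\le\lambda/N-c/M$. By continuity, $\cE^\sigma$ never reaches $\lambda/N$.
\end{proof}

Let $\Pi_N$ be the rank-one operator with kernel $\nu_\infty(y)f_N(y)\log N$. By (D4), (D6) and dominated convergence, $\mathscr S_Nf_N-\Pi_N\to0$ in Hilbert--Schmidt norm. By \eqref{tuning}, the trace of $\Pi_N$ tends to $1$. So $\mathscr S_Nf_N$ has one simple real eigenvalue near $1$, and the rest of its spectrum tends to zero.

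Items (D4)--(D6) imply that
\[
\sum_{Na\le s\le Nb}\mathbf p_s(x,y)\to\nu_\infty(y)\log(b/a)\qquad(0<a<b),
\]
and likewise for integrals. This is \cite[Lemma 2.8 and Remark 2.9]{DHP}, whose proof uses no property of $\zeta_N$. Times outside $[\e N,N/\e]$ are controlled by (D6). Hence, boundedly and pointwise,
\[
(\mathscr S_N-\mathscr G_\lambda)(x,y)\to\nu_\infty(y)\int_0^\infty\big(\ind_{\{u\le1\}}-e^{-\lambda u}\big)\frac{du}u=\nu_\infty(y)(\gamma+\log\lambda).
\]
So $\mathscr G_\lambda f_N=\mathscr S_Nf_N-\frac{\gamma+\log\lambda}{\log N}\Pi_N+o(1/\log N)$. By first-order perturbation theory, its eigenvalue of largest modulus is
\[
1+\frac{\vartheta-\gamma-\log\lambda+o(1)}{\log N},
\]
locally uniformly in $\lambda$. This eigenvalue is real and continuous in $\lambda$. Lemma \ref{bs} now gives $N\cE_N\to e^{\vartheta-\gamma}$. \qed

\subsection{A nearly periodic polymer}

We prove Proposition \ref{counter}. Let
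\[
m=2\lfloor\log\log\log N\rfloor,\qquad K=m^2,\qquad\delta=N^{-1/K^2},\qquad\chi(z)=(-1)^{z_1+z_2}.
\]
Let $\mu_0$ give mass $\frac14$ to the origin, $\frac18$ to each of $(\pm1,\pm1)$, and $\frac1{16}$ to each of $(\pm2,0)$ and $(0,\pm2)$. Let $\mu_N$ follow $\mu_0$ with probability $1-\delta$, and make a simple random walk step otherwise.

Put $b(z)=m^{-4}(m-|z_1|)_+(m-|z_2|)_+$. This function is positive definite, with $\sum b=1$, $\sum\chi b=0$ and $Kb\le1$. Consider the Gaussian polymer with step law $\mu_N$, $\beta=1$ and covariance
\[
\zeta_N=\frac{4\pi}{\log N}\Big(sK\chi b+\tfrac12\ind_{\{0\}}\Big),\qquad s\in[\tfrac12,1].
\]
Then $|\zeta_N(z)|\le C\min(1/\log N,e^{-|z|})$. The processes $\bP_{N,h}$ are independent walks, and (D2), (D3), (D5) and (D6) are standard.

Fourier inversion near $(0,0)$ and $(\pi,\pi)$ gives
\[
\mathbf p_t(0,z)=\frac{1+\chi(z)(1-2\delta)^{2t}+O(\delta)}{4\pi t}+O\big(\br z^2t^{-2}\big).
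\]
The same local limit theorem for the pair of walks gives (D4), with $\nu_\infty=1/4\pi$. For $x,y$ in the support of $\zeta_N$,
\[
\mathscr S_N(x,y)=\frac{\log N}{4\pi}\Big(1+\frac{\chi(x)\chi(y)}{K^2}\Big)+O(K),\qquad
(\mathscr S_N-\mathscr G_\lambda)(x,y)=\frac{\gamma+\log\lambda}{4\pi}+O(\log^{-2}N).
\]
Assumption \ref{A} holds with $r_N=\delta^{-1}\log N$ and $w_N=C|\zeta_N|$. The verification is as in the previous subsection, using $\|\zeta_N\|_1\log r_N\to0$.

Let $g=\frac{\log N}{4\pi}f_N$. Up to errors $O(K/\log N)$, we have $\sum g=\frac12$ and $\sum\chi g=sK+\frac12$. On bounded functions on the support, $\mathscr S_Nf_N=T_0$, where
\[
T_\e=(1+\e)\,1\otimes g+K^{-2}\chi\otimes\chi g+E,\qquad\|E\|=O(K^2/\log N),
\]
and $E$ does not depend on $\e$. Also $\mathscr G_\lambda f_N=T_\e+O(\log^{-2}N)$ with $\e=-(\gamma+\log\lambda)/\log N$.

Inverting $\Lambda-E$, we see that the eigenvalues $\Lambda$ of $T_\e$ with $|\Lambda|\ge\frac14$ are the zeros of a $2\times2$ determinant. This determinant is analytic in $\Lambda$ and $\e$. It converges uniformly to
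\[
1-(1+\e)\Big(\frac1{2\Lambda}+\frac{s^2}{\Lambda^2}\Big).
\]
For $s^2=\frac12$ and $\e=0$, the zeros are $1$ and $-\frac12$, and the first has $\partial_\e\Lambda=\frac23$. By the intermediate value theorem we can choose $s=s_N\to2^{-1/2}$ so that \eqref{tuning} holds.

The perturbation of size $O(\log^{-2}N)$ changes the determinant by $o(1/\log N)$. So the eigenvalue of largest modulus of $\mathscr G_\lambda f_N$ is
\[
1+\frac{\vartheta-\frac23(\gamma+\log\lambda)+o(1)}{\log N}.
\]
Lemma \ref{bs} gives $N\cE_N\to e^{3\vartheta/2-\gamma}$, and Theorem \ref{main} completes the proof. \qed

\subsection{Gaussian noise}

We prove Theorem \ref{gauss}. The moments are Feynman--Kac functionals of independent Brownian motions or walks, with potential $\beta^2\sum_\alpha\Gamma(x_\alpha)$. In particular, $\cE$ is Lipschitz in $\beta^2$ and $\cE(0)=0$.

For $g\in H^1$, put $\bar g=g$ on $\R^2$. On a lattice, put $\bar g=\bar\mu*g$, where $\bar\mu$ is the step law of the gap, and let $\nabla$ be the discrete gradient. Then
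\begin{equation}\label{var}
\big(e^{\cE(\beta)}-1\big)\|g\|_2^2\ge\beta^2\int\Gamma\,\bar g^2-C\|\nabla g\|_2^2 .
\end{equation}
Indeed, by symmetry and Schur's test, the growth rate on bounded functions dominates the growth rate on $L^2$. On $\R^2$, \eqref{var} is then Rayleigh's principle. On a lattice, apply Rayleigh's principle to $\bar\mu^{1/2}e^{\beta^2\Gamma}\bar\mu^{1/2}$ and the vector $\bar\mu^{1/2}g$, and use $e^u\ge1+u$.

\smallskip\noindent\textbf{Positivity of $\cE$.}
Let $g_k(z)=k^{-1}\sum_{j=k}^{2k-1}e^{-|z|^2/4^j}$. Then $g_k\to1$ locally uniformly, and $\|\nabla g_k\|_2^2=O(1/k)$. The function $\bar g_k^2$ is positive definite, so $\int\Gamma\bar g_k^2\ge0$.

Choose a smooth compactly supported $\chi$ with $\int\Gamma\bar\chi>0$. On a lattice this is possible because $\Gamma\in L^2$ and the Fourier transform of $\bar\mu$ vanishes only on a null set. For $g=g_k+\e\chi$, the lower limit of the right side of \eqref{var} as $k\to\infty$ is at least $2\e\beta^2\int\Gamma\bar\chi-C\e^2$. This is positive for small $\e$, so $\cE(\beta)>0$.

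\smallskip\noindent\textbf{Verification of the hypotheses.}
First suppose that $N\cE(\beta_N)$ is bounded. Take $r_N=\min(\beta_N^{-1/2},N^{1/4})$ and $w_N=C\beta_N^2\Gamma^\sharp$. Items \eqref{A1} and \eqref{A2} are standard. Item \eqref{A3} holds because $\beta_N^2r_N^2\to0$. The first part of Item \eqref{A4} follows from the Feynman--Kac formula. It remains to bound $\mathcal K_N(r)$ for $\e r_N\le r\le\sqrt N$.

In case (i), $\mathcal K_N(r)\le C\beta_N^2\to0$.

In case (ii), a bump function at scale $\sqrt N$ in \eqref{var} gives $\beta_N^2\int_{|z|\le\sqrt N}\Gamma\le C$. By Karamata's theorem, $L(r)=o(\int_{|z|\le r}\Gamma)$ as $r\to\infty$. So $\mathcal K_N(r)\le C\beta_N^2L(r)\to0$.

In case (iii), the choice $g(z)=1\wedge\big(4\log_+(\sqrt N/|z|)/\log N\big)$ gives $\beta_N^2\le C/\log N$. So $\mathcal K_N(r)\le C\beta_N^2\,o_r(1)\log r\to0$.

Theorem \ref{main}(a) therefore applies. If $N\cE(\beta_N)\to\infty$, the same verification applies at the scale $N'=\lfloor1/\cE(\beta_N)\rfloor$. That is all the proof of Theorem \ref{main}(b) requires.

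\smallskip\noindent\textbf{Optimality of the exponent.}
Let $\Gamma(x)=(1+|x|^2)^{-a/2}$ with $0<a<2$, and let $N\cE(\beta_N)$ be bounded. A bump function at scale $\sqrt N$ in \eqref{var} shows that $\beta_N^2N^{1-a/2}$ is bounded. The rescaled pair potential is then at most $C|z|^{-a}$. Since $a<2$, Khasminskii's lemma gives
\[
\E\big[\fH^N_{0,1}(\varphi,\psi)^2\big]\le C\|\varphi\|_1^2\|\psi\|_\infty^2 .
\]
By Fatou's lemma, every limit point satisfies the same bound. The SHF does not, because by \eqref{bose} its second moment diverges logarithmically as $\varphi$ approaches a Dirac mass. \qed

\end{document}
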